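\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\fix}{\operatorname{fix}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\PDP}{P_{DP}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the number of DP-colorings of a graph:\\ universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $m$, the minimum number of colorings of a graph from lists of size $m$ is given by its chromatic polynomial. Kaul and Mudrock asked whether the corresponding minimum for DP-coloring, the \emph{DP color function} $\PDP(G,m)$, is always given by some polynomial for large $m$. We show that it is not, and that it can encode arbitrary computations. For every function $f(m)=o(m)$ with nonnegative integer values that is computable in polynomial time, there are a graph $G$, a polynomial $p$, and an integer $e$ such that $\PDP(G,m)=p(m)+(f(m)+o(1))m^e$. There is a fixed graph whose DP color function is NEXP-hard to evaluate. Finally, no algorithm can decide whether the DP color function of a given graph is eventually a polynomial, or whether it is eventually equal to the chromatic polynomial.
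\end{abstract}

\section{Introduction}

All graphs below are finite and simple. We write $[m]$ for $\{1,\ldots,m\}$. For a permutation $\pi$ of a finite set, $\fix(\pi)$ and $\mov(\pi)$ are the numbers of points that $\pi$ fixes and moves. A statement about $m$ holds \emph{eventually} if it holds for all sufficiently large integers $m$. The constants hidden in $O(\cdot)$ may depend on the graph, but never on $m$ or on a cover. Integers are given to Turing machines in binary.

The chromatic polynomial $P(G,m)$ counts the proper $m$-colorings of a graph $G$. Its analog for list coloring is $P_\ell(G,m)$, the minimum number of $L$-colorings of $G$ over all assignments $L$ of lists of size $m$. Kostochka and Sidorenko~\cite{KS} asked whether the two functions eventually agree, and Donner proved that they do.

\begin{theo}[\cite{Don}; an explicit threshold is in~\cite{DZ}]\label{theo:donner}
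For every graph $G$, eventually $P_\ell(G,m)=P(G,m)$.
\end{theo}

Dvo\v r\'ak and Postle~\cite{DP} generalized list coloring by allowing the identification of colors to change from edge to edge. We use the language of covers, due to Bernshteyn, Kostochka, and Pron~\cite{BKP}.

\begin{defn}\label{defn:cover}
An \emph{$m$-fold cover} of a graph $G$ is a pair $(L,H)$ in which $H$ is a graph and the sets $L(v)$, $v\in V(G)$, partition $V(H)$ into cliques of size $m$. For distinct vertices $u$ and $v$, the edges of $H$ between $L(u)$ and $L(v)$ must form a matching, and this matching must be empty unless $uv\in E(G)$. An \emph{$(L,H)$-coloring} is an independent set of $H$ that meets every $L(v)$.
\end{defn}

\begin{defn}[\cite{KM}]\label{defn:pdp}
The \emph{DP color function} $\PDP(G,m)$ is the minimum number of $(L,H)$-colorings over all $m$-fold covers $(L,H)$ of $G$.
\end{defn}

The DP-chromatic number of $G$ is the least $m$ with $\PDP(G,m)>0$, and we always have $\PDP(G,m)\le P_\ell(G,m)\le P(G,m)$.

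Much of the work on DP-coloring is about which facts on list coloring survive the generalization. For example, the description of degree-choosable graphs survives, except that even cycles become obstructions, because their covers can be twisted~\cite{BKP}. The same twist destroys Theorem~\ref{theo:donner}: for even $n$ and $m\ge2$ we have $\PDP(C_n,m)=(m-1)^n-1<P(C_n,m)$. This function is still a polynomial. Two questions, which go back to Kaul and Mudrock~\cite{KM}, ask what remains of Theorem~\ref{theo:donner}.
\begin{enumerate}[(Q1)]
\item Is $\PDP(G,m)$ eventually a polynomial in $m$ for every graph $G$?
\item For which graphs $G$ is $\PDP(G,m)$ eventually equal to $P(G,m)$?
\end{enumerate}

Halberg, Kaul, Liu, Mudrock, Shin, and Thomason~\cite{HKL} answered (Q1) affirmatively for the graphs in which one vertex meets all cycles. The equality in (Q2) holds for chordal graphs~\cite{KM} and for graphs with a dominating vertex~\cite{MT}, and it fails for graphs of even girth~\cite{KM}. Dong and Yang~\cite{DY} and Zhang and Dong~\cite{ZD} found more general sufficient conditions for both outcomes, in terms of the parities of shortest cycles. See~\cite{CWD,KMSU} for recent work on the DP color function.

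In this note we settle both questions in the negative. The answer to (Q1) is no, already for a triangulation of the projective plane with $31$ vertices. Our main result says much more: every efficiently computable function of sublinear growth occurs as a ``coefficient'' of some DP color function. As for (Q2), we prove that the graphs in question have no description that an algorithm could check. The reason for both results is that, for suitable graphs and large $m$, the extremal covers are permutation actions of a finitely presented group of our choice.

Several ingredients are borrowed. The inclusion--exclusion count of DP-colorings, and the observation that short odd cycles favor untwisted covers while short even cycles favor twisted ones, come from~\cite{KM,MT,DY}. Lemma~\ref{lemma:flat} is in the spirit of those papers. Describing computations by sentences with a single variable is an idea of Grandjean~\cite{Gr}, and we use the computation tableau of Cook~\cite{Co}. The undecidability proof rests on a theorem of Bridson and Wilton~\cite{BW}. Optimization problems about fixed points of words in permutations are also central to the work of Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV}, although we do not use their results.

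Section~\ref{sec:def} relates covers to fundamental groups, gives the small example, and states the results. Section~\ref{sec:proof} contains the proof of the main theorem, and Section~\ref{sec:alg} treats the algorithmic consequences. Two standard constructions are recalled in the appendix.

\section{Definitions and the main results}\label{sec:def}

Let $G$ be an $n$-vertex graph. Adding edges to a cover creates no new colorings, so we only need the covers whose matchings are perfect on all edges of $G$. After each list is numbered by $[m]$, such a cover becomes a family $\sigma$ of permutations $\sigma_{uv}$ of $[m]$, one for each ordered pair of adjacent vertices, with $\sigma_{vu}=\sigma_{uv}^{-1}$. Its colorings are the maps $c\colon V(G)\to[m]$ with $c(v)\ne\sigma_{uv}(c(u))$ for all edges $uv$. Let $N(\sigma)$ be their number.

The \emph{holonomy} of a closed walk $v_0v_1\ldots v_r$ is $\sigma_{v_{r-1}v_r}\circ\cdots\circ\sigma_{v_0v_1}$. For a cycle $C$, let $\mov(C)$ be the number of points moved by its holonomy. This does not depend on the starting vertex or the direction.

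For a connected subgraph $K$, let $\fix(K)$ be the number of maps $c\colon V(K)\to[m]$ with $c(v)=\sigma_{uv}(c(u))$ for all $uv\in E(K)$. Such a map is determined by its value at one vertex. That value can be any point fixed by the holonomies of all closed walks in $K$ starting there. It suffices to check the fundamental cycles of a spanning tree, so $m-\fix(K)\le\sum_{C\subseteq K}\mov(C)$.

The \emph{rank} $r(A)$ of a set $A\subseteq E(G)$ is $n$ minus the number of components of $(V(G),A)$. Put
\[
\delta(A)=m^{n-r(A)}-\prod_K\fix(K),
\]
where $K$ ranges over these components. Applying inclusion--exclusion to $\sigma$ and to the cover made of identity permutations, we get
\begin{equation}\label{eq:ie}
N(\sigma)=P(G,m)-\sum_{A\subseteq E(G)}(-1)^{|A|}\delta(A).
\end{equation}
Moreover,
\begin{equation}\label{eq:delta}
0\le\delta(A)\le m^{n-r(A)}\qquad\text{and}\qquad\delta(A)\le m^{n-r(A)-1}\sum_{C\subseteq A}\mov(C).
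\end{equation}

\begin{defn}\label{defn:flat}
A \emph{complex} is a finite connected simplicial complex of dimension at most~$2$. Its $2$-simplices are its \emph{faces}, and its $1$-skeleton is its \emph{graph}. A cover of the graph of a complex is \emph{flat} if the holonomy around every face is the identity.
\end{defn}

In a flat cover of a complex $X$, the holonomy of a closed walk depends only on its homotopy class. A flat cover therefore defines an action of the fundamental group $\pi_1(X)$ on $[m]$. Every action arises in this way: put identity permutations on a spanning tree, and give each other edge the permutation by which its fundamental cycle acts.

The first of the next two lemmas shows when the extremal covers are flat. The second one answers (Q1).

\begin{lemma}\label{lemma:flat}
Let $G$ be the graph of a complex in which all cycles of length at most $5$ are contractible. Then, eventually, every $\sigma$ with $N(\sigma)=\PDP(G,m)$ is flat.
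\end{lemma}

\begin{proof}
Suppose that $\sigma$ is not flat, and let $\tau\ge1$ be the sum of $\mov(C)$ over the boundaries $C$ of all faces. The holonomy of a contractible cycle is a product of conjugates of holonomies of faces and their inverses, and the number of factors does not depend on $\sigma$. So every cycle of length at most $5$ has $\mov(C)=O(\tau)$.

We estimate the terms of~\eqref{eq:ie} by rank. Among the sets of rank at most $2$, only triangles contain a cycle. Together they add at least $\tau m^{n-3}$ to $N(\sigma)$. A set of rank $3$ or $4$ contains only cycles of length at most $5$, so $\delta(A)=O(\tau m^{n-4})$ by~\eqref{eq:delta}. Every other set has $\delta(A)\le m^{n-5}$. Hence
\[
N(\sigma)\ge P(G,m)+\tau m^{n-3}-O(\tau m^{n-4}),
\]
which eventually exceeds $P(G,m)\ge\PDP(G,m)$.
\end{proof}

\begin{lemma}\label{lemma:rp2}
There are a $31$-vertex triangulation $G$ of the projective plane and a nonzero polynomial $Q$ such that, eventually,
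\[
\PDP(G,m)=P(G,m)-2\lfloor m/2\rfloor\,Q(m).
\]
In particular, $\PDP(G,m)$ is not eventually a polynomial.
\end{lemma}

\begin{proof}
Take the vertices $(i,x)$ with $i\in\{0,1,2\}$ and $x\in\Z/12\Z$, and one more vertex $\infty$. For $i\in\{0,1\}$ and all $x$, take the faces
\[
\{(i,x),(i,x+1),(i+1,x)\},\quad\{(i,x+1),(i+1,x),(i+1,x+1)\},\quad\{(2,x),(2,x+1),\infty\}.
\]
They form a disk. Identifying $(0,x)$ with $(0,x+6)$ turns it into a triangulated projective plane, in which the vertices $(0,x)$ form a noncontractible $6$-cycle $Z$.

No noncontractible cycle $C$ is shorter. Indeed, $C$ meets $Z$, since the other vertices span a disk. If $C$ contains $\infty$, which is at distance $3$ from $Z$, then $|C|\ge6$. Otherwise $C$ lies in a M\"obius band that retracts onto $Z$ by the simplicial map $(i,x)\mapsto(0,x)$. The image of $C$ winds around $Z$, so again $|C|\ge6$. Thus Lemma~\ref{lemma:flat} applies.

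The fundamental group has order $2$, so a flat cover corresponds to a permutation $\pi$ with $\pi^2=1$. Any two noncontractible cycles in the projective plane meet. So $\delta(A)=m^{n-r(A)-1}\mov(\pi)$ if $A$ contains a noncontractible cycle, and $\delta(A)=0$ otherwise. By~\eqref{eq:ie},
\[
N(\sigma)=P(G,m)-Q(m)\mov(\pi),\qquad Q(m)=\sum_A(-1)^{|A|}m^{n-r(A)-1},
\]
where $A$ ranges over the sets that contain a noncontractible cycle. A shortest noncontractible cycle has no chords, so the sets of least rank in this sum are exactly the noncontractible $6$-cycles. Hence $Q$ has a positive leading coefficient. Finally, the maximum of $\mov(\pi)$ is $2\lfloor m/2\rfloor$.
\end{proof}

This example is a polynomial on each residue class modulo $2$. Our main result shows that no statement of that kind holds in general.

\begin{defn}\label{defn:verifiable}
A function $f\colon\Z_{>0}\to\Z_{\ge0}$ is \emph{verifiable} if some nondeterministic Turing machine, given integers $m>y\ge0$, runs for $O(m^{1/5})$ steps and has an accepting run if and only if $y\ge f(m)$.
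\end{defn}

In particular, every function computable in polynomial time is verifiable.

\begin{theo}\label{theo:main}
For every verifiable function $f$ with $f(m)=o(m)$, there are a graph $G$, a polynomial $p$ with integer coefficients, and a positive integer $e$ such that
\[
\PDP(G,m)=p(m)+\bigl(f(m)+o(1)\bigr)m^e.
\]
\end{theo}

For instance, $f(m)$ may be $\lfloor\sqrt m\rfloor$, the sum of the decimal digits of $m$, or the indicator function of the primes.

The theorem is in a sense best possible, since it yields an exact description of the sets that DP color functions can define. Recall that a set of positive integers is in NE if a nondeterministic Turing machine recognizes whether $m$ belongs to it in $m^{O(1)}$ steps. By a theorem of Jones and Selman~\cite{JS}, these sets are exactly the spectra of first-order sentences.

\begin{corl}\label{cor:sets}
Let $S$ be a set of positive integers.
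\begin{enumerate}[\upshape(i)]
\item $S$ is in {\upshape NE} if and only if there are a graph $G$, a polynomial $p$ with rational coefficients, and a positive integer $c$ such that, eventually,
\[
m\in S\iff\PDP(G,m^c)<p(m).
\]
If $S$ is in {\upshape NP}, then one can take $c=1$.
\item There is a graph $G$ for which it is {\upshape NEXP}-complete to decide, given $m$ and $N$, whether $\PDP(G,m)<N$. For this graph, $\PDP(G,m)$ cannot be computed in time polynomial in $\log m$.
\end{enumerate}
\end{corl}

The same construction answers (Q2).

\begin{theo}\label{theo:undec}
No algorithm can decide, given a graph $G$, whether $\PDP(G,m)$ is eventually equal to $P(G,m)$. No algorithm can decide whether $\PDP(G,m)$ is eventually a polynomial.
\end{theo}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

The proof takes three lemmas. The first one turns an optimization problem about group actions into a graph. The second one expresses local conditions on permutations as such an optimization problem. The third one describes a computation by local conditions.

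Let $\Gamma$ be a finitely presented group. A \emph{score} is a function of an action $\rho$ of $\Gamma$ on $[m]$ of the form
\[
\phi(\rho)=\varepsilon\sum_{w\in W}\mov(\rho(w)).
\]
Here $W$ is a nonempty finite list of words in the generators, possibly with repetitions, and $\varepsilon\in\{1,-1\}$ is the \emph{sign} of $\phi$. Given scores $\phi_1,\ldots,\phi_k$, an action on $[m]$ is \emph{optimal} if it minimizes $(\phi_1,\ldots,\phi_k)$ lexicographically. We denote the minimum by $(\phi_1^*(m),\ldots,\phi_k^*(m))$.

\begin{lemma}\label{lemma:realize}
From a finite presentation of $\Gamma$ and scores $\phi_1,\ldots,\phi_k$, an algorithm can construct a graph $G$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item There are monic integer polynomials $Q_1,\ldots,Q_k$, of positive degrees $e_1,\ldots,e_k$ with $e_{i+1}\le e_i-2$, such that
\[
\PDP(G,m)=P(G,m)+\sum_{i=1}^kQ_i(m)\,\phi_i^*(m)+O(m^{e_k-1}).
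\]
\item If eventually the trivial action is the only optimal one, then eventually $\PDP(G,m)=P(G,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell_i\in\{3k+3i,\,3k+3i+1\}$ to be odd if $\phi_i$ has sign $1$ and even otherwise. Put $s=\ell_k$ and $h=3s$. Then
\begin{equation}\label{eq:lengths}
\ell_1\ge6,\qquad\ell_{i+1}\ge\ell_i+2,\qquad s+2<2\ell_1.
\end{equation}

\emph{The construction.} The \emph{funnel of width $\ell$} has the vertices $(t,x)$ with $0\le t\le h$ and $x\in\Z/2^t\ell\Z$. We call $t$ the \emph{level} of $(t,x)$. For $t<h$ and all $x$, it has the faces
\begin{gather*}
\{(t,x),(t+1,2x-1),(t+1,2x)\},\qquad\{(t,x),(t+1,2x),(t+1,2x+1)\},\\
\{(t,x),(t,x+1),(t+1,2x+1)\}.
\end{gather*}
This is a triangulated annulus. Level $0$ is an induced cycle of length $\ell$, which we call the \emph{waist}. The map $(t,x)\mapsto x/2^t$, extended linearly over the faces, sends the funnel onto the circle $\mathbb R/\ell\Z$. It identifies level $h$ with this circle. An edge whose higher end has level $t$ is sent to an arc of length at most $2^{-t}$. So the edges of the waist are sent to arcs of length $1$, and all other edges to arcs of length at most $1/2$. Consequently,
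\begin{equation}\label{eq:wind}
\parbox{0.86\textwidth}{if a cycle in the funnel has fewer than $2\ell$ edges and a nonzero winding number, then its winding number is $\pm1$, it contains an edge of the waist, and either it is the waist or it has more than $\ell$ edges.}
\end{equation}

Let $Y$ be a complex with $\pi_1(Y)\cong\Gamma$ that contains, for each $i$ and each entry $w$ of the list of $\phi_i$, a cycle $D_w$ of length $\ell_i$ representing the conjugacy class of $w$. (It is constructed in the appendix.) Obtain $Y'$ from $Y$ by repeating the following operation $h$ times: halve every edge, and cut every face into four. Now $D_w$ has length $2^h\ell_i$. Glue to it, along level $h$, a new funnel $F_w$ of width $\ell_i$. Let $X$ be the resulting complex, let $G$ be its graph, and let $n=|V(G)|$.

The maps of the funnels onto their circles define a retraction $X\to Y$, which is a homotopy equivalence. So $\pi_1(X)\cong\Gamma$, and the waist of $F_w$ represents the conjugacy class of $w$.

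\emph{Small subgraphs.} We claim that
\begin{equation}\label{eq:small}
\parbox{0.86\textwidth}{if a connected subgraph $K$ of $G$ has at most $s+1$ vertices and meets $Y'$, then all cycles of $K$ are contractible.}
\end{equation}
Measure the distance between two points of $Y$ by the largest difference of their barycentric coordinates. Every vertex of $K$ in a funnel has level at least $h-s=2s$, so the retraction sends each edge of $K$ to a set of diameter at most $2^{-2s}$. The image of $K$ is thus within distance $(s+1)2^{-2s}<1/3$ of one point. That point has a coordinate that is at least $1/3$, and this coordinate is positive on the whole image. So the image lies in the open star of a vertex of $Y$, which is contractible. This proves~\eqref{eq:small}.

A connected subgraph that avoids $Y'$ lies in a single funnel. Call it \emph{wound} if it contains a cycle with nonzero winding number. By~\eqref{eq:lengths}--\eqref{eq:small}, all cycles of length at most $5$ are contractible. By Lemma~\ref{lemma:flat}, we may restrict our attention to flat covers.

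\emph{Counting the colorings.} Let $\sigma$ be a flat cover with action $\rho$, and let $A\subseteq E(G)$ have rank at most $s$. Each component $K$ of $(V(G),A)$ has at most $s+1$ vertices. If $K$ is not wound, then its cycles are contractible, and $\fix(K)=m$. If $K$ is wound in $F_w$, then by~\eqref{eq:wind} it contains a cycle with winding number $\pm1$. The holonomies of its closed walks at a given vertex are then exactly the powers of a conjugate of $\rho(w)$, so $\fix(K)=\fix(\rho(w))$.

A wound component has rank at least $\ell_1-1$, so by~\eqref{eq:lengths} there is at most one. Let $\mathcal A_w$ be the family of the sets of rank at most $s$ that have a wound component in $F_w$. By~\eqref{eq:delta}, the sets of rank more than $s$ contribute $O(m^{n-s-1})$ to~\eqref{eq:ie}. Therefore
\begin{equation}\label{eq:expand}
N(\sigma)=P(G,m)+\sum_wR_w(m)\mov(\rho(w))+O(m^{n-s-1}),
\end{equation}
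where $w$ runs over the entries of all the lists and
\[
R_w(m)=-\sum_{A\in\mathcal A_w}(-1)^{|A|}m^{n-r(A)-1}.
\]
If $F_w$ has width $\ell_i$, then by~\eqref{eq:wind} the waist is the unique member of $\mathcal A_w$ of least rank. So the leading term of $R_w$ is $(-1)^{\ell_i+1}m^{n-\ell_i}$.

Next we show that $R_w=R_{w'}$ whenever $F_w$ and $F_{w'}$ have the same width. The edges of a set $A\in\mathcal A_w$ touch at most $2s$ vertices. So there is a level $t\le2s<h$ that they touch in neither of the two funnels. Take the least such $t$, and exchange the parts of $A$ that lie below level $t$ in $F_w$ and in $F_{w'}$. Both parts are unions of components, so the size and the rank of $A$ do not change. The wound component meets the waist, so it lies below level $t$ and moves to $F_{w'}$. The value of $t$ does not change either, so the same operation takes us back. Thus we have a bijection $\mathcal A_w\to\mathcal A_{w'}$ that preserves size and rank, and $R_w=R_{w'}$.

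By the choice of the parities of the $\ell_i$, equation~\eqref{eq:expand} now becomes
\begin{equation}\label{eq:scores}
N(\sigma)=P(G,m)+\sum_{i=1}^kQ_i(m)\,\phi_i(\rho)+O(m^{e_k-1}),
\end{equation}
where $Q_i$ is monic of degree $e_i=n-\ell_i$.

\emph{The extremal covers.} Suppose that $\rho$ is not optimal, and let $i$ be the first index with $\phi_i(\rho)>\phi_i^*(m)$. All scores are integers of absolute value $O(m)$, and $e_j\le e_i-2$ for $j>i$. So by~\eqref{eq:scores}, $\sigma$ has at least $m^{e_i}-O(m^{e_i-1})$ more colorings than a flat cover whose action is optimal. Hence, eventually, every extremal cover is flat and has an optimal action. Together with~\eqref{eq:scores}, this gives~(a). It also gives~(b), since $N(\sigma)=P(G,m)$ when $\rho$ is trivial.
\end{proof}

A \emph{rule} is a Boolean combination of finitely many statements of the form ``$w(x)=x$'', where $x$ is a variable and the $w$ are words in a finite set of \emph{symbols} and their inverses. A \emph{model} of size $m$ assigns a permutation of $[m]$ to each symbol so that the rule is true at every point $x\in[m]$.

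\begin{lemma}\label{lemma:rule}
Suppose that a rule eventually has models of size $m$. Then there are a finitely generated free group, whose generators include the symbols of the rule, two scores $\phi_1$, $\phi_2$ on it, and integers $\alpha_1$, $\alpha_2$ such that the following holds eventually. The lexicographic minimum of $(\phi_1,\phi_2)$ is $(\alpha_1m,\alpha_2m)$, and the restrictions of the optimal actions to the symbols are exactly the models of size $m$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of words that occur in the rule. A \emph{type} is a set $\tau\subseteq\mathcal W$ such that the rule is true at a point fixed by the words in $\tau$ and moved by the other words in $\mathcal W$. Add two new generators for each type. Let $\mathcal T$ be the set of the new generators, and let $\tau(t)$ be the type of $t\in\mathcal T$. Consider the families of words
\[
\mathcal T\qquad\text{and}\qquad\{w\}\cup\{t\in\mathcal T:w\notin\tau(t)\}\quad\text{for }w\in\mathcal W.
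\]
Let $\phi_1$ be minus the sum of $\mov(u^{-1}u')$ over all families and all ordered pairs $u$, $u'$ of distinct words in the family. Let $\phi_2$ be the sum of $\mov(u)$ over all families and all words $u$ in the family.

We have $\phi_1\ge\alpha_1m$, where $-\alpha_1$ is the number of terms. Equality means that distinct words of a family disagree at every point. In that case the fixed-point sets of the words of a family $\mathcal F$ are disjoint. So $\mathcal F$ contributes at least $(|\mathcal F|-1)m$ to $\phi_2$, with equality if and only if these sets partition $[m]$. Put $\alpha_2=\sum_{\mathcal F}(|\mathcal F|-1)$.

Suppose that $(\phi_1,\phi_2)=(\alpha_1m,\alpha_2m)$. Then each point $x$ is fixed by exactly one $t\in\mathcal T$. The family of $w$ shows that $w(x)=x$ if and only if $w\in\tau(t)$. So the rule is true at $x$.

Conversely, take a model of size $m$, where $m$ is large. Split the points of each type as evenly as possible between the two generators of that type. This gives a partition of $[m]$ into sets $S_t$, $t\in\mathcal T$, with $|S_t|\le\lceil m/2\rceil$.

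We define the permutations $t$ one at a time. Let $t$ fix $S_t$ pointwise. On $[m]\setminus S_t$, choose $t$ to disagree at every point with the identity, with all words in $\mathcal W$, and with all previously defined members of $\mathcal T$. This is possible by Hall's theorem, since $[m]\setminus S_t$ has at least $\lfloor m/2\rfloor$ points and we only have to avoid a bounded number of matchings.

The fixed-point set of $t$ is then exactly $S_t$. At a point of $S_t$, the permutation $t$ disagrees with every $w\notin\tau(t)$ and with every other member of $\mathcal T$, because all of these move the point. So distinct words of a family disagree everywhere, and their fixed-point sets partition $[m]$. Hence $(\phi_1,\phi_2)=(\alpha_1m,\alpha_2m)$.
\end{proof}

Rules can say more than may first appear. The equation $w(x)=w'(x)$ is the same as $w^{-1}w'(x)=x$. Also, for $m\ge4$, every subset of $[m]$ is the union of the fixed-point sets of two permutations. So, at the cost of two new symbols, a rule may use a \emph{label}, that is, an arbitrary subset of $[m]$, and may ask whether $w(x)$ has this label. With several labels, it may use a map from $[m]$ to a fixed finite set.

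\begin{lemma}\label{lemma:compute}
Let $f$ be verifiable, with $f(m)=o(m)$. There is a rule with two distinguished symbols $z$ and $v$ such that, eventually,
\begin{enumerate}[\upshape(a)]
\item every model of size $m$ has $\fix(z)\ge1$;
\item every model of size $m$ with $\fix(z)=1$ has $\fix(v)\ge f(m)$;
\item some model of size $m$ has $\fix(z)=1$ and $\fix(v)=f(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule is the conjunction of conditions (R1)--(R7) below. Apart from labels, it uses the symbols $z$, $v$, $a$, $d$, $b$, $u$, $u'$, and $q$. Call the fixed points of $z$ \emph{origins}.

\begin{enumerate}
\item[(R1)] Every origin has the label \emph{even} and is fixed by $d$. If $a(x)$ is not an origin, then exactly one of $x$ and $a(x)$ is even. If $x$ is even and neither $a(x)$ nor $a^2(x)$ is an origin, then $d(a^2(x))=a(d(x))$.
\end{enumerate}

We claim that every cycle of $a$ contains an origin. If not, take a shortest cycle without one. The label \emph{even} alternates along it, so it has length $2j$ for some $j$. By (R1), $d$ maps its $j$ even points onto a cycle of $a$, which has length $j$ because $d$ is injective. This shorter cycle contains no origin, since $d$ is injective and fixes the origins. This contradiction proves the claim, and hence~(a).

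From now on, suppose that there is exactly one origin. Then $a$ has a single cycle. We identify the points with $0,1,\ldots,m-1$ so that $0$ is the origin and $a(x)=x+1$ modulo $m$. Under this identification, (R1) says precisely that the label \emph{even} has its usual meaning and that $d(x)=x/2$ for even $x$. So a rule can refer to $x\pm1$, can test whether a point is $0$, $1$, or $m-1$, and can refer to $\lfloor x/2\rfloor$, which is $d(x)$ or $d(x-1)$ according to the parity of $x$. We state the other conditions in these terms.

\begin{enumerate}
\item[(R2)] $v$ moves $m-1$. If $v$ fixes $x\ne0$, then it fixes $x-1$.
\item[(R3)] $b(x+1)=b(x)+1$. The point $0$ has the label \emph{top}. A point $x\ne0$ is top if and only if $x-1$ is top and $b^{-1}(x)\ne0$.
\end{enumerate}

By (R2), the fixed points of $v$ are $0,\ldots,y-1$, where $y=\fix(v)<m$. A rule can test whether a point is $y$, since $y$ is the only point that is moved by $v$ and either is $0$ or follows a fixed point of $v$. By (R3), $b(x)=x+B$ modulo $m$ for some $1\le B\le m$, and the top points are $0,\ldots,B-1$.

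\begin{enumerate}
\item[(R4)] $u(1)=m-1$. The point $0$ does not have the label \emph{digit}. A point $x\ne0$ is a digit if and only if $u(x)\ne0$ and either $x=1$ or $x-1$ is a digit. If $x$ is a digit, then $x$ is top and $u(x+1)=\lfloor u(x)/2\rfloor$.
\item[(R5)] The same as (R4), with $u'$ in place of $u$, with $y$ in place of $m-1$, and with a new label in place of \emph{digit}.
\end{enumerate}

If $m-1$ has $r$ binary digits, then by (R4) the points with the label \emph{digit} are $1,\ldots,r$. The parities of $u(1),\ldots,u(r)$ spell out $m-1$, starting from the least significant digit. In particular, $B\ge2$. In the same way, (R5) spells out $y$.

Since $f$ is verifiable, there is a deterministic one-tape Turing machine $M$ with the following properties (see the appendix). Its tape has cells $1,2,\ldots$, and initially it holds, on three tracks, the digits of $m-1$, the digits of $y$, and an arbitrary sequence of advice bits. If $M$ accepts, then $y\ge f(m)$. If $y=f(m)$, then for some advice $M$ accepts within $O(m^{2/5})$ steps.

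Let $\Sigma$ be the finite set consisting of a separator $\#$ and all descriptions of one cell of a configuration of $M$. Such a description gives the content of the cell and, if the head is there, the state. The description of a cell after one step is a function $g$ of the descriptions of that cell and its two neighbors. Extend $g$ to $\Sigma^3$ so that $g(\cdot,\#,\cdot)=\#$ and a neighbor $\#$ is treated as a cell without the head. The last two conditions use a map $\theta$ from the points to $\Sigma$.

\begin{enumerate}
\item[(R6)] $\theta(0)=\#$. If $x\ne0$ is top, then $\theta(x)$ describes cell $x$ of an initial configuration: its input tracks are given by (R4) and (R5), its advice bit is arbitrary, and it carries the head, in the initial state, if and only if $x=1$. If $x$ is not top, then
\[
\theta(x)=g\bigl(\theta(b^{-1}(x)-1),\,\theta(b^{-1}(x)),\,\theta(b^{-1}(x)+1)\bigr).
\]
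\item[(R7)] If $x$ is an origin, then $\theta(q(x))$ carries the head in the accepting state.
\end{enumerate}

Cut the sequence $\theta(0),\ldots,\theta(m-1)$ into rows of length $B$, the last of which may be incomplete. Induction on $x$ shows that every row starts with $\#$, and that the rows display the first $B-1$ cells of consecutive configurations of $M$ for as long as the head stays in these cells. If the head leaves them, then it does not appear in any later row. So (R7) implies that $M$ accepts, whence $y\ge f(m)$. This proves~(b).

For~(c), let $y=f(m)$, and choose advice on which $M$ accepts in $T=O(m^{2/5})$ steps. Put $B=T+\lceil\log_2m\rceil+3$. Eventually $B(T+1)\le m$ and $y\le m-2$. So there are permutations $z$ and $v$ with fixed-point sets $\{0\}$ and $\{0,\ldots,y-1\}$. Let $a(x)=x+1$ and $b(x)=x+B$. The values of $d$ required by (R1) are distinct, so they extend to a permutation. The same is true of the values of $u$ and $u'$ required by (R4) and (R5). Define the labels as described above, and define $\theta$ by (R6), using the chosen advice. The first $T+1$ rows are complete and the head stays within them, so the accepting state appears at some point. Let $q$ map $0$ to that point. This is the required model.
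\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take the rule from Lemma~\ref{lemma:compute}. Let $\phi_1$ and $\phi_2$ be the scores that Lemma~\ref{lemma:rule} provides for it, and put $\phi_3=-\mov(z)$ and $\phi_4=-\mov(v)$. Eventually, the actions that minimize $(\phi_1,\phi_2)$ restrict to exactly the models. Among the models, the minimum of $\fix(z)$ is $1$. Among those with $\fix(z)=1$, the minimum of $\fix(v)$ is $f(m)$. So, eventually,
\[
\bigl(\phi_1^*(m),\phi_2^*(m),\phi_3^*(m),\phi_4^*(m)\bigr)=\bigl(\alpha_1m,\ \alpha_2m,\ 1-m,\ f(m)-m\bigr).
\]
Apply Lemma~\ref{lemma:realize}, and put $e=e_4$ and
\[
p(m)=P(G,m)+\alpha_1mQ_1(m)+\alpha_2mQ_2(m)+(1-m)Q_3(m)-mQ_4(m).
\]
Then
\[
\PDP(G,m)=p(m)+f(m)Q_4(m)+O(m^{e-1}).
\]
Since $Q_4(m)=m^e+O(m^{e-1})$ and $f(m)=o(m)$, the right-hand side is $p(m)+(f(m)+o(1))m^e$.
\end{proof}

\section{On algorithms for the DP color function}\label{sec:alg}

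We first derive Corollary~\ref{cor:sets}. For a fixed graph $G$, a nondeterministic machine can verify that $\PDP(G,m)<N$ by guessing a cover and counting its colorings, which takes $m^{O(1)}$ steps. This gives the ``if'' direction of~(i), and it shows that the problem in~(ii) is in NEXP.

Now let $S$ be in NE. For a positive integer $c$, let $f(N)=0$ if $N=m^c$ for some $m\in S$, and let $f(N)=1$ otherwise. This function is verifiable if $c$ is large enough. If $S$ is in NP, then it is verifiable already for $c=1$. Let $G$, $p_0$, and $e$ be given by Theorem~\ref{theo:main} for $f$. Then, eventually,
\[
m\in S\iff\PDP(G,m^c)<p_0(m^c)+\tfrac12m^{ce}.
\]
This proves~(i).

By padding, some NEXP-complete set $S$ lies in NE. For this $S$, the last equivalence is a polynomial-time reduction to the problem in~(ii), once the finitely many exceptions are listed. The final assertion of~(ii) holds because $\mathrm{P}\ne\mathrm{NEXP}$, by the time hierarchy theorem.

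For Theorem~\ref{theo:undec} we need the following result.

\begin{theo}[Bridson and Wilton~\cite{BW}]\label{theo:BW}
No algorithm can decide whether a finitely presented group has a proper subgroup of finite index.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:undec}]
Let $\Gamma_0$ be given by a finite presentation with generators $a_1,\ldots,a_g$, where $g\ge1$. Add generators $b_1,\ldots,b_g$, put
\[
J=\prod_{i=1}^ga_ib_ia_i^{-1}b_i^{-1},
\]
and add the relation $J^2=1$. Call the resulting group $\Gamma$. Let $G$ be the graph that Lemma~\ref{lemma:realize} constructs from $\Gamma$ and the scores
\[
\phi_1=-\mov(J),\qquad\phi_2=\sum_{i=1}^g\bigl(\mov(a_i)+\mov(b_i)\bigr).
\]

{\bf Case 1:} $\Gamma_0$ has no proper subgroup of finite index. Then all the $a_i$ act trivially in every action of $\Gamma$ on a finite set, and hence so does $J$. Thus $\phi_1$ is identically zero, and the trivial action is the only optimal one. By Lemma~\ref{lemma:realize}(b), eventually $\PDP(G,m)=P(G,m)$.

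{\bf Case 2:} $\Gamma_0$ has a proper subgroup of finite index. Then $\Gamma_0$ has an action on a finite set in which some $a_i$ moves a point $x$. Take two disjoint copies of this action, and let $x'$ be the copy of $x$. Let $b_i$ act as the transposition $(x\ x')$, and let the other $b_j$ act trivially. Then $J$ acts as $(a_i(x)\ a_i(x'))(x\ x')$, a product of two disjoint transpositions. So we have an action of $\Gamma$, and $J$ is nontrivial in a finite quotient $F$ of $\Gamma$.

Let $M(m)=-\phi_1^*(m)$ be the largest number of points that $J$ can move in an action on $[m]$. In the regular action of $F$, the element $J$ moves every point. Disjoint copies of this action, together with fewer than $|F|$ fixed points, show that $0\le m-M(m)<|F|$. Also, $M(m)$ is even, since $J^2=1$. By Lemma~\ref{lemma:realize}(a),
\[
\frac{P(G,m)-\PDP(G,m)}{Q_1(m)}=M(m)+O(1/m).
\]
Suppose that $\PDP(G,m)$ is eventually a polynomial. Then $m-M(m)$ is bounded and differs from a rational function by $O(1/m)$, so it converges. But it is an integer with the same parity as $m$, a contradiction. So $\PDP(G,m)$ is not eventually a polynomial, and in particular it is not eventually equal to $P(G,m)$.

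An algorithm for either problem in Theorem~\ref{theo:undec} would distinguish the two cases, contrary to Theorem~\ref{theo:BW}.
\end{proof}

Our graphs rely on triangles to impose relations and on topology to provide groups. We do not know the answer to (Q1) for bipartite graphs or for planar graphs.

\section*{Appendix}

\emph{The complex $Y$ in Lemma~\ref{lemma:realize}.} Start with one $3$-cycle for each generator of $\Gamma$, all sharing a single vertex, and with no faces. We may assume that all words are nonempty, by writing the empty word as $aa^{-1}$. Each word then determines a closed walk $y_1\ldots y_Ny_1$ with $N\ge3$.

To \emph{copy} this walk, add a new cycle $z_1\ldots z_Nz_1$ and the faces $\{y_i,y_{i+1},z_i\}$ and $\{y_{i+1},z_i,z_{i+1}\}$, with indices modulo $N$. This attaches a mapping cylinder. So the homotopy type does not change, and the new cycle is induced and homotopic to the walk.

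Copy the walk of each relator, and attach a cone over the copy. By van Kampen's theorem, the fundamental group is now $\Gamma$. Next, copy the walk of each entry $w$ of each list. The copy can be made longer by gluing a face with a new vertex along one of its edges. If it has at least four edges, it can be made shorter by gluing a face with a new edge along two consecutive edges. Neither operation changes the homotopy type of the complex or the homotopy class of the cycle. So we can obtain a cycle $D_w$ of any prescribed length that is at least $3$.

\medskip

\emph{The machine $M$ in Lemma~\ref{lemma:compute}.} Take the machine from Definition~\ref{defn:verifiable}, and let it first recover $m$ from $m-1$. Make it deterministic by reading its choices from an extra tape of advice bits. It still runs for $O(m^{1/5})$ steps, and it accepts for some advice if and only if $y\ge f(m)$. The usual simulation of several tapes on the tracks of a single one-way infinite tape~\cite{HS} at most squares the running time, up to a constant factor. The result is $M$.

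\end{document}
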